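\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\def\<{\langle}\def\>{\rangle}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\var{\operatorname{var}}
\def\qed{\hfill$\Box$\medskip}
\newcommand{\pf}[1]{\noindent{\bf #1}\ }

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\LARGE\bf Quenched fluctuations of super-Brownian motion}

\medskip

\noindent{\LARGE\bf with random immigration in all dimensions}

\bigskip\bigskip

{\narrower\small

\noindent{\bf Abstract.} Super-Brownian motion with super-Brownian immigration satisfies an almost sure quenched central limit theorem if and only if $d\ge2$. The norming is $T^{1/2}$ for $d\ge3$ and is necessarily random for $d=2$. In all these dimensions we obtain Edgeworth expansions of every order and the exact almost sure rate of convergence. For $d=1$ the quenched law converges in distribution to a random non-Gaussian law, and no centering and norming give a nondegenerate almost sure limit.

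\medskip

\noindent{\bf Key words:} Super-Brownian motion, random immigration, quenched central limit theorem, Edgeworth expansion, stable random measure.

\medskip

\noindent{\bf Mathematics Subject Classification (2020):} Primary 60J68; Secondary 60F05, 60K37.

\par}

\section{Introduction and statement of results}

In super-Brownian motion with super-Brownian immigration (SBMSBI), one super-Brownian motion serves as a source of new mass for a second one. Hong and Li \cite{HL99} proved a central limit theorem (CLT) for $d\ge3$ under the {\it annealed} law, which averages over the source. Hong and Zeitouni \cite{HZ07} proved a {\it quenched} CLT, valid for almost every realization of the source, for $d\ge4$. Here we settle the quenched problem in every dimension, and find the exact rate of convergence whenever the CLT holds.

We use the setting of \cite{HZ07}; background on superprocesses can be found in \cite{P02}. Fix $p>d$ and put $\phi_p(x)=(1+|x|^2)^{-p/2}$. Let $C_p$ consist of the continuous real functions on $\R^d$ bounded in modulus by a multiple of $\phi_p$, and $C_p^+$ of the nonnegative ones. Write $\<\mu,f\>=\int f\,d\mu$, and let $\lambda$ be Lebesgue measure. Set $p_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}$, $S_tf=p_t*f$ and $Gf=\int_0^\infty S_tf\,dt$. For $f\in C_p^+$, let $V_tf$ be the nonnegative solution of
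$$V_tf=S_tf-\int_0^tS_{t-h}(V_hf)^2\,dh .$$
Super-Brownian motion $\varrho$ started from $\mu$ has a law $P_\mu$ determined by $E_\mu e^{-\<\varrho_t,f\>}=e^{-\<\mu,V_tf\>}$. We write $P=P_\lambda$, with expectation $E$. Given $\varrho$ sampled from $P$, the SBMSBI $X$ has quenched law $P^\varrho$, where
\begin{equation}\label{def}
E^\varrho e^{-\<X_t,f\>}=\exp\Big\{-\<\lambda,V_tf\>-\int_0^t\<\varrho_s,V_{t-s}f\>\,ds\Big\}.
\end{equation}
For $f\in C_p\setminus\{0\}$, let $\sigma_T^2=\sigma_T^2(f)$ be the variance of $\<X_T,f\>$ under $P^\varrho$, and put
$$Z_T(f)=\frac{\<X_T,f\>-E^\varrho\<X_T,f\>}{T^{1/2}},\qquad
\widehat Z_T(f)=\frac{\<X_T,f\>-E^\varrho\<X_T,f\>}{\sigma_T}.$$
Our starting point is the main theorem of \cite{HZ07}.

\begin{theorem}[Hong--Zeitouni]\label{thm-HZ}
Let $d\ge4$ and $f\in C_p^+$. For $P$-a.e.\ $\varrho$, the law of $Z_T(f)$ under $P^\varrho$ converges to $N(0,\<\lambda,fGf\>)$ as $T\to\infty$.
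\end{theorem}

The variance is stated in \cite{HZ07} as $\<\lambda,fGf\>/2$. The proof there shows that this number is the limit of $\log E^\varrho e^{-Z_T(f)}$, so it is half the variance. For $d=3$, Remark 3 of \cite{HZ07} asserts convergence in $P$-probability only, and $d\le2$ is not considered.

In low dimensions the quenched variance retains a memory of the environment, through
$$M_T:=E^\varrho\<X_{T-1},p_1\>=1+\int_0^{T-1}\<\varrho_s,p_{T-s}\>\,ds,\qquad T\ge1 .$$
Note that $EM_T=T$. When $d=2$ and $\<\lambda,f\>=0$, the integral defining $Gf$ still converges; see \eqref{alpha}.

\begin{theorem}[Quenched CLT]\label{thm-clt}
Let $d\ge2$. For $P$-a.e.\ $\varrho$ and every $f\in C_p\setminus\{0\}$, the law of $\widehat Z_T(f)$ under $P^\varrho$ converges to $N(0,1)$, and
\begin{equation}\label{variance}
\sigma_T^2\sim
\begin{cases}
T\,\<\lambda,fGf\>, & d\ge3,\\
M_T\,\<\lambda,fGf\>, & d=2,\ \<\lambda,f\>=0,\\
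(2\pi)^{-1}\<\lambda,f\>^2M_T\log T, & d=2,\ \<\lambda,f\>\ne0.
\end{cases}
\end{equation}
If $d=2$ and $a_T>0$ is deterministic, then with $P$-probability one $M_T/a_T$ has no limit in $(0,\infty)$.
\end{theorem}

To describe the rate, let $\Phi$ be the standard normal distribution function and put
$$\widehat\Delta_T=\sup_x\big|P^\varrho(\widehat Z_T(f)\le x)-\Phi(x)\big|,\qquad
\Delta_T=\sup_x\big|P^\varrho\big(Z_T(f)\le x\<\lambda,fGf\>^{1/2}\big)-\Phi(x)\big|,$$
$$\beta(f)=\frac{\big|\int_0^\infty\<\lambda,(S_hf)^2\,GS_hf\>\,dh\big|}{\sqrt{2\pi}\,\<\lambda,fGf\>^{3/2}} .$$
Let $n!\,c_n$ be the $n$th cumulant of $\widehat Z_T(f)$ under $P^\varrho$. The Edgeworth approximations $\Phi_{k,T}$ are defined as usual by
$$\exp\Big\{\sum_{n\ge3}c_ny^nz^{n-2}\Big\}=\sum_{j\ge0}\Pi_j(y)z^j,\qquad
\Phi_{k,T}=\sum_{j=0}^k\Pi_j(-d/dx)\Phi .$$

\begin{theorem}[Exact rates]\label{thm-rate}
Let $d\ge2$. For $P$-a.e.\ $\varrho$ and every $f\in C_p\setminus\{0\}$, the following hold as $T\to\infty$.
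\begin{enumerate}
\item[(i)] For every $k\ge1$, $\ \sup_x|P^\varrho(\widehat Z_T(f)\le x)-\Phi_{k,T}(x)|=o(T^{-k/2})$.
\item[(ii)] In the three cases of \eqref{variance}, respectively,
$$T^{1/2}\widehat\Delta_T\to\beta(f),\qquad M_T^{1/2}\widehat\Delta_T\to\beta(f),\qquad
\Big(\frac{M_T}{\log T}\Big)^{1/2}\widehat\Delta_T\to\frac1{8\pi}.$$
\item[(iii)] If $d\ge5$, then $T^{1/2}\Delta_T\to\beta(f)$. If $d\in\{3,4\}$, then
$$\limsup_{T\to\infty}\frac{T^{(d-2)/4}}{\sqrt{\log\log T}}\,\Delta_T=
\begin{cases}(24e\pi^{5/2})^{-1/2},& d=3,\\ (32e\pi^3)^{-1/2},& d=4.\end{cases}$$
\end{enumerate}
\end{theorem}

The condition $d\ge2$ cannot be dropped. For a measure $\mu$ on $\R$ with $\<\mu,\phi_3\><\infty$, let $Y$ be the limit in law of $\<\varrho_1,p_\eps\>$ under $P_\mu$ as $\eps\to0$. This is the density of $\varrho_1$ at the origin \cite{KS88}. Let $Q_\mu$ be the law of $Y$ minus its mean. Let $\Gamma$ be the stable random measure on $\R$ with Laplace functional $g\mapsto\exp\{-\<\lambda,\sqrt g\>\}$.

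\begin{theorem}[Dimension one]\label{thm-one}
Let $d=1$, let $f\in C_p$ satisfy $\<\lambda,f\>=1$, and let $\mathcal L_T^\varrho$ be the law of $Z_T(f)$ under $P^\varrho$.
\begin{enumerate}
\item[(i)] Under $P$, the random probability measure $\mathcal L_T^\varrho$ converges in distribution to $Q_\Gamma$.
\item[(ii)] Fix a deterministic sequence $T_k\to\infty$. For $P$-a.e.\ $\varrho$, every point in the support of the distribution of $Q_\Gamma$ is a limit point of $(\mathcal L^\varrho_{T_k})$. Moreover, no centering and norming of $\<X_{T_k},f\>$, even depending on $\varrho$, give a nondegenerate limit law under $P^\varrho$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks}
\begin{enumerate}
\item Theorem \ref{thm-clt} shows that Theorem \ref{thm-HZ} holds unchanged for $d=3$. By convergence of types, its last assertion rules out any deterministic norming for $d=2$.

\item The exceptional set of environments for the CLT does not depend on $f$, and $f$ may change sign. Joint convergence for several test functions therefore follows. The limit is the Gaussian free field with covariance $G$, taken modulo constants when $d=2$.

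\item For $d\ge3$ and nonzero $f\ge0$ we have $\beta(f)>0$. Thus Theorem \ref{thm-rate}(iii) gives the optimal rate in Theorem \ref{thm-HZ}. For $d=3,4$ the main error comes from the fluctuations of $\sigma_T^2$, and its size does not depend on $f$.

\item Gaussian limits and moderate deviations for the quenched mean are studied in \cite{H05,H08a}, and quenched large deviations in \cite{H08b}. The randomness of $M_T/T$ for $d=2$ is the phenomenon behind the ergodic theorems of \cite{I86b} and \cite{H00}. For $d=1$, local finiteness of the total occupation measure goes back to \cite{I86a}, and the index $1/2$ is that of the total progeny of a critical branching process; see for instance \cite{LT19}. Quenched CLTs for a different superprocess in a random environment appear in \cite{FHX24}.

\item As in \cite{HZ07}, almost sure estimates come from chaining and the Borel--Cantelli lemma. We apply these to a single field that is linear in $\varrho$. The dependence on $f$ is handled deterministically, using the standard power series for the log-Laplace equation (compare \cite{H03}). The passage from cumulant bounds to Edgeworth expansions follows the classical method of \cite[Chapter XVI]{F71}.
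\end{enumerate}

\section{Proof of Theorems \ref{thm-clt} and \ref{thm-rate}}

The letter $A$ stands for positive constants that do not depend on time or space variables. In almost sure statements $A$ may depend on $\varrho$, and $T$ is taken large. The supremum norm is $\|\cdot\|$, and the $L^q(P)$ norm is $\|\cdot\|_q$. We use the elementary bounds
\begin{equation}\label{heat}
A^{-1}\phi_p\le S_h\phi_p\le A\phi_p\quad(0\le h\le1),\qquad \|S_r\phi_p\|\le A(1+r)^{-d/2},
\end{equation}
and discard the null set on which $s\mapsto\<\varrho_s,\phi_p\>$ is not locally integrable.

We first derive formulas that hold for all $d\ge1$. Put
$$I_T(u)=\<\lambda,u(T)\>+\int_0^T\<\varrho_s,u(T-s)\>\,ds,\qquad
m_t(x)=1+\int_0^t\<\varrho_s,p_{t-s}(x-\cdot)\>\,ds .$$
By the canonical representation \cite[Section II.7]{P02}, there are measures $R_r(x,d\nu)$ such that $V_rg(x)=\int(1-e^{-\<\nu,g\>})R_r(x,d\nu)$ and $S_rg(x)=\int\<\nu,g\>R_r(x,d\nu)$. For $f\in C_p$ and $\theta\in\R$, set $w(r,x)=\int(1-e^{i\theta\<\nu,f\>})R_r(x,d\nu)$. Then $\operatorname{Re}w\ge0$, $|w(r)|\le|\theta|S_r|f|$, and
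\begin{equation}\label{char}
E^\varrho e^{i\theta\<X_T,f\>}=e^{-I_T(w)},\qquad w(r)=-i\theta S_rf-\int_0^rS_{r-h}w(h)^2\,dh .
\end{equation}
Indeed, write \eqref{def} and the equation for $V_rg$ with $g=z_1f^++z_2f^-$ and $z_1,z_2>0$. Since $|1-e^{-z}|\le|z|$ for $\operatorname{Re}z\ge0$, both identities extend analytically to $\operatorname{Re}z_j>0$ and continuously to the boundary.

Define $L_f(r)=\int_0^r\|S_h|f|\|\,dh$, $v_1(r)=S_rf$, and for $n\ge2$,
\begin{equation}\label{rec}
F_n=\sum_{j=1}^{n-1}v_jv_{n-j},\qquad v_n(r)=\int_0^rS_{r-h}F_n(h)\,dh .
\end{equation}
Since $(S_h|f|)^2\le L_f'(h)S_h|f|$, induction gives
\begin{equation}\label{vn}
|v_n(r)|\le L_f(r)^{n-1}S_r|f|,\qquad |F_n(r)|\le(n-1)L_f(r)^{n-2}(S_r|f|)^2 .
\end{equation}
If $|\theta|L_f(T)<1$, then $-\sum_n(i\theta)^nv_n$ is a bounded solution on $[0,T]$ of the equation in \eqref{char}. By Gronwall's inequality it equals $w$. Hence the cumulants of $\<X_T,f\>$ under $P^\varrho$ are $\kappa_n(T)=n!\,I_T(v_n)$, and the cumulant series converges in the disc of radius $1/L_f(T)$. Likewise, the cumulants of $\<\varrho_T,f\>$ under $P$ are $k_n(T)=n!\<\lambda,v_n(T)\>$. For $n\ge2$, Fubini's theorem gives
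\begin{equation}\label{cum}
\kappa_n(T)=n!\int_0^T\<\lambda,m_{T-r}F_n(r)\>\,dr,\qquad k_n(T)=n!\int_0^T\<\lambda,F_n(r)\>\,dr .
\end{equation}

We shall also write $\varrho$ as a sum of independent super-Brownian motions started from Lebesgue measure on the unit cubes. Each of them dies out in finite time, so
\begin{equation}\label{pieces}
\varrho=\sum_{j\in\mathbb Z^d}\varrho^j,\qquad\int_0^\infty\<\varrho_s^j,1\>\,ds<\infty\quad\text{a.s.}
\end{equation}

For the rest of this section $d\ge2$. Fix $0<\gamma<\min(1/3,p-d)$ and set
$$\ell_T=\log\log T,\qquad b_T=T^{(6-\min(d,5))/4},\qquad
D_T(\alpha)=\int_0^T\frac{\<\lambda,|m_{T-r}-M_T|\,S_r\phi_p\>}{(1+r)^{\alpha}}\,dr .$$
Both theorems rest on three propositions. The first allows us to replace $m_{T-r}$ by $M_T$ in \eqref{cum}.

\begin{proposition}\label{prop-env}
For $P$-a.e.\ $\varrho$ the following hold.
\begin{enumerate}
\item[(a)] $|M_T-T|\le Ab_T\ell_T$ and $M_T\ge T/(A\ell_T)$. On each bounded set, $m_T\ge M_T/2$ for all large $T$.
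\item[(b)] If $d\ge3$, then $D_T(d/2)=o(b_T)$. If $d=2$, then $D_T(1)\le AT\ell_T$ and $D_T(1+\gamma/2)\le AT^{1-\gamma/2}\log^2T$.
\end{enumerate}
Moreover, for $d=2$ the family $M_T/T$ is bounded in $L^4(P)$ and $\var(M_T/T)\to1/(4\pi)$.
\end{proposition}

\begin{proposition}\label{prop-cramer}
For each $f\in C_p\setminus\{0\}$ there are $c>0$ and a nonzero continuous $g\ge0$ of compact support such that, for all $T\ge1$ and $\theta\in\R$,
$$\big|E^\varrho e^{i\theta\<X_T,f\>}\big|\le
\exp\Big\{-\frac{c\,(\theta^2\wedge1)}{1+L_g(T)}\inf_{T-1\le t\le T}\<\lambda,m_tg\>\Big\}.$$
\end{proposition}

\begin{proposition}\label{prop-lil}
Let $d\in\{3,4\}$, $C_3^*=1/(6\pi^{3/2})$ and $C_4^*=1/(8\pi^2)$. Then $P$-a.s.
$$\limsup_{T\to\infty}\frac{|M_T-T|}{b_T\sqrt{2\ell_T}}=\sqrt{C_d^*}\,.$$
\end{proposition}

\pf{Proof of Theorem \ref{thm-clt}}
Fix $\varrho$ as in Proposition \ref{prop-env}. Put $\alpha=1+\gamma/2$ if $d=2$ and $\<\lambda,f\>=0$, and $\alpha=d/2$ otherwise. Then
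\begin{equation}\label{alpha}
\|S_rf\|\le A(1+r)^{-\alpha}.
\end{equation}
In the first case this follows from $|p_r(x-y)-p_r(x)|\le Ar^{-1-\gamma/2}|y|^\gamma$ and $\gamma<p-d$. By \eqref{vn} and \eqref{cum},
\begin{equation}\label{replace}
|\kappa_2(T)-M_Tk_2(T)|\le AD_T(\alpha),\qquad|\kappa_3(T)-M_Tk_3(T)|\le AL_f(T)D_T(\alpha).
\end{equation}
Here $L_f(T)\le A$ for $d\ge3$, $L_f(T)\le A\log T$ for $d=2$, and $k_2(T)=\int_0^{2T}\<\lambda,fS_rf\>\,dr$.

For $d\ge3$ we have $M_T\sim T$ and $k_2(T)=\<\lambda,fGf\>+O(T^{1-d/2})$. Therefore
\begin{equation}\label{sharpvar}
\sigma_T^2=M_T\<\lambda,fGf\>+o(b_T).
\end{equation}
For $d=2$, we have $k_2(T)\to\<\lambda,fGf\>>0$ if $\<\lambda,f\>=0$, and $k_2(T)\sim\<\lambda,f\>^2\log T/(2\pi)$ otherwise. In either case Proposition \ref{prop-env} gives $D_T(\alpha)=o(M_Tk_2(T))$. This proves \eqref{variance}.

Applying \eqref{variance} to $f$ and to $|f|$, we get
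\begin{equation}\label{rough}
T/(A\ell_T)\le\sigma_T^2(f)\le\sigma_T^2(|f|)\le AT\ell_T\log T .
\end{equation}
Put $\eps=T^{-1/2}\log^3T$. For large $T$ we have $L_f(T)/\sigma_T\le\eps$ and, by \eqref{vn} and \eqref{cum},
\begin{equation}\label{cn}
|c_n|\le\frac{n-1}2\,\frac{\sigma_T^2(|f|)}{\sigma_T^2(f)}\Big(\frac{L_f(T)}{\sigma_T(f)}\Big)^{n-2}\le\eps^{n-2}\qquad\text{for all }n\ge3 .
\end{equation}
Thus, for $|\theta|<1/\eps$,
\begin{equation}\label{chi}
\chi_T(\theta):=E^\varrho e^{i\theta\widehat Z_T(f)}=\exp\Big\{-\frac{\theta^2}2+\sum_{n\ge3}c_n(i\theta)^n\Big\},
\end{equation}
and $\chi_T(\theta)\to e^{-\theta^2/2}$ for each $\theta$. This is the CLT.

Finally let $d=2$. Removing finitely many terms from \eqref{pieces} changes $M_T$ by a bounded amount, while $M_T\to\infty$. By Kolmogorov's zero--one law, the upper and lower limits of $M_T/a_T$ are a.s.\ constant. Suppose that they are equal and lie in $(0,\infty)$. Along a sequence on which $a_T/T$ converges in $[0,\infty]$, the ratio $M_T/T$ then tends a.s.\ to a constant. This contradicts the last sentence of Proposition \ref{prop-env}. \qed

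\pf{Proof of Theorem \ref{thm-rate}}
(i) The Fourier--Stieltjes transform of $\Phi_{k,T}$ is $\psi_T(\theta)=e^{-\theta^2/2}\sum_{j\le k}\Pi_j(i\theta)$. By \eqref{cn}, the function $z\mapsto\exp\{\sum_{n\ge3}c_n(i\theta)^nz^{n-2}\}$ is bounded by $e^{\theta^2/4}$ on $|z|\le1/(5\eps|\theta|)$. Cauchy's estimates and \eqref{chi} give
$$|\chi_T(\theta)-\psi_T(\theta)|\le2(5\eps|\theta|)^{k+1}e^{-\theta^2/4},\qquad|\theta|\le1/(10\eps).$$
If $|\theta|>1/(10\eps)$, then $|\theta|/\sigma_T\ge(\log T)^{-4}$ by \eqref{rough}. In this range Propositions \ref{prop-cramer} and \ref{prop-env}(a) give $|\chi_T(\theta)|\le\exp\{-T/\log^{10}T\}$. Also, \eqref{cn} gives $|\psi_T(\theta)|\le Ae^{-\theta^2/4}$ and $\|\Phi_{k,T}'\|\le A$. Esseen's inequality \cite[Section XVI.3]{F71} bounds the supremum in (i) by
$$\frac1\pi\int_{-U}^U\frac{|\chi_T(\theta)-\psi_T(\theta)|}{|\theta|}\,d\theta+\frac{24\|\Phi_{k,T}'\|}{\pi U}$$
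for any $U>0$. With $U=T^{k+1}$ this is $O(\eps^{k+1})=o(T^{-k/2})$.

(ii) We have $\Phi_{1,T}-\Phi=c_3(1-x^2)\Phi'(x)$, and $\sup_x|(1-x^2)\Phi'(x)|=(2\pi)^{-1/2}$. So (i) gives
\begin{equation}\label{oneterm}
\widehat\Delta_T=\frac{|\kappa_3(T)|}{6\sqrt{2\pi}\,\sigma_T^3}+o(T^{-1/2}).
\end{equation}
By \eqref{rec} and \eqref{cum},
$$k_3(T)=6\int_0^Tdh\int_h^{2T-h}\<\lambda,(S_hf)^2S_uf\>\,du .$$
In the first two cases of \eqref{variance} we have $\alpha>1$, so $k_3(T)\to6\int_0^\infty\<\lambda,(S_hf)^2GS_hf\>\,dh$. Also $\kappa_3(T)=M_Tk_3(T)+o(M_T)$ by \eqref{replace}. The first two limits follow.

In the third case we may assume $\<\lambda,f\>=1$. Then $\|S_hf-p_h\|=o(1/h)$ and $\<\lambda,|S_hf-p_h|\>\to0$ as $h\to\infty$. Hence, uniformly in $u\ge h$,
$$\<\lambda,(S_hf)^2S_uf\>=\<\lambda,p_h^2p_u\>+o\Big(\frac1{hu}\Big)=\frac{1+o(1)}{8\pi^2h(u+h/2)} .$$
A bounded range of $h$ contributes $O(\log T)$ to $k_3(T)$, so $k_3(T)\sim3\log^2T/(8\pi^2)$. By \eqref{replace}, $\kappa_3(T)\sim M_Tk_3(T)$. The main term of \eqref{oneterm} is thus asymptotic to $(8\pi)^{-1}(\log T/M_T)^{1/2}$. It dominates the error because $M_T\le AT\ell_T$.

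(iii) Write $\sigma_T^2=(1+\eta_T)T\<\lambda,fGf\>$. By \eqref{sharpvar}, $T\eta_T=M_T-T+o(b_T)$. Now
$$\Delta_T=\sup_x\big|P^\varrho(\widehat Z_T(f)\le x)-\Phi(x\sqrt{1+\eta_T})\big|,\qquad
\sup_x\big|\Phi(x\sqrt{1+\eta})-\Phi(x)\big|=\frac{|\eta|}{2\sqrt{2\pi e}}+O(\eta^2).$$
For $d\ge5$ we have $\eta_T=O(T^{-3/4}\ell_T)$, so $\Delta_T=\widehat\Delta_T+o(T^{-1/2})$ and (ii) applies. For $d=3,4$, part (ii) gives $\Delta_T=|\eta_T|/(2\sqrt{2\pi e})+O(T^{-1/2}+\eta_T^2)$. By Proposition \ref{prop-lil}, the upper limit in (iii) equals $(C_d^*/(4\pi e))^{1/2}$, as claimed. \qed

\pf{Proof of Proposition \ref{prop-env}}
For nonzero $g\in C_p^+$ and $z=1/(2L_g(s))$, \eqref{vn} gives $\log Ee^{z\<\varrho_s,g\>}\le2z\<\lambda,g\>$. This and \eqref{vn} with $n=2$ yield, for $q\ge1$,
\begin{equation}\label{mom}
\|\<\varrho_s,g\>\|_q\le2\<\lambda,g\>+2qL_g(s),\qquad\var\<\varrho_s,g\>\le2L_g(s)\<\lambda,g\>.
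\end{equation}
Let $W$ be the martingale measure of $\varrho$. It is continuous and orthogonal with intensity $2\varrho_s(dy)ds$, and $\<\varrho_u-\lambda,g\>=\int_0^u\!\int S_{u-s}g(y)\,W(ds,dy)$; see \cite[Section II.5]{P02}, and sum over the terms of \eqref{pieces}. Put $K(r,x)=(r-1)p_r(x)$ for $r\ge1$ and $K(r,x)=0$ for $r<1$. By the stochastic Fubini theorem, the continuous field
$$H(t,x):=\int_0^{(t-1)^+}\<\varrho_u-\lambda,p_{t-u}(x-\cdot)\>\,du$$
satisfies
\begin{equation}\label{H}
H(t,x)=\int_0^t\!\int K(t-s,x-y)\,W(ds,dy).
\end{equation}
Further,
\begin{equation}\label{split}
M_T=T+H(T,0),\qquad m_t=(t\vee1)+H(t,\cdot)+J_t,
\end{equation}
where $J_t(x)=\int_{(t-1)^+}^t\<\varrho_s,p_{t-s}(x-\cdot)\>\,ds\ge0$. Let $\Xi_T$ be the least number such that
\begin{equation}\label{Xi}
|H(t',x)-H(t,0)|\le\Xi_T\,b_T\Big(\frac{|t-t'|^{1/2}+|x|}{\sqrt T}\Big)^\gamma,\qquad t,t'\in[0,T],\ x\in\R^d .
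\end{equation}

\begin{lemma}\label{lem-Xi}
There are deterministic $A$ and $q_0$ such that $\|\Xi_T\|_q\le Aq$ for all $T\ge2$ and $q\ge q_0$. If $d\in\{3,4\}$ and $q_0\le q\le\sqrt T$, then $\|\Xi_T\|_q\le A\sqrt q$.
\end{lemma}

\pf{Proof.} Put $\bar K(r,x)=r^{5/6}p_{4r}(x)$ for $r\ge1$ and $\bar K(r,x)=0$ for $r<1$. We claim that
\begin{equation}\label{K}
|K(r,x)-K(r',x')|\le A\delta^{1/3}\big[\bar K(r,x)+\bar K(r',x')\big],\qquad\delta=|r-r'|^{1/2}+|x-x'| .
\end{equation}
We may assume $r\ge r'\vee1$. If $\delta\ge\sqrt r/2$, bound each term separately by $K\le Ar^{1/6}\bar K$. Otherwise, every point $(s,y)$ of the segment joining the two arguments has $3r/4\le s\le r$ and $|y-x|\le\sqrt r/2$. At such points $|\partial_sK|+r^{-1/2}|\nabla K|\le Ap_{2s}(y)\le Ap_{4r}(x)$. The left side of \eqref{K} is then at most $A\delta\sqrt r\,p_{4r}(x)$, which proves the claim.

For a continuous martingale $N$ started at zero and $q\ge2$, one has $\|N_t\|_q^2\le4q\|[N]_t\|_{q/2}$ \cite{CK91}. Also $\bar K(r,\cdot)^2\le Ar^{5/3-d/2}p_{2r}$. Let $t,t'\le T$ and $\delta=|t-t'|^{1/2}+|x-x'|$. From \eqref{H}, \eqref{K}, Minkowski's inequality and \eqref{mom},
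$$\|H(t,x)-H(t',x')\|_q^2\le Aq\,\delta^{2/3}\int_1^Tr^{5/3-d/2}\big(1+qL_{p_{2r}}(T-r)\big)\,dr .$$
Here $L_{p_{2r}}(T-r)$ is at most $\log(T/r)$ for $d=2$, and at most $Ar^{-1/2}$ for $d\ge3$. So the integral is always bounded by $Aq\,b_T^2T^{-1/3}$. For $d=3,4$ it is bounded by $A(1+qT^{-1/2})b_T^2T^{-1/3}$. Write $\omega=q$ in the first case of the lemma and $\omega=\sqrt q$ in the second. The field $\widetilde H(t,x)=H(Tt,\sqrt Tx)/b_T$ then satisfies
$$\|\widetilde H(t,x)-\widetilde H(t',x')\|_q\le A\omega\,(|t-t'|^{1/2}+|x-x'|)^{1/3},\qquad t,t'\in[0,1].$$

For $j\in\mathbb Z^d$, let $\xi_j$ be the $\gamma$-H\"older seminorm of $\widetilde H$ on $[0,1]\times(j+[-1,1]^d)$, in the metric $|t-t'|^{1/2}+|x-x'|$. Choose $q_0$ with $(d+2)/q_0<1/3-\gamma$ and $\gamma q_0>d$. Kolmogorov's chaining argument gives, uniformly in $q\ge q_0$,
$$\|\xi_j\|_q\le A\omega\sum_{n\ge0}2^{n(\gamma+(d+2)/q-1/3)}\le A\omega .$$
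Since $\widetilde H(0,\cdot)=0$, we also have $|\widetilde H|\le\xi_j$ on the $j$th box. Hence $\Xi_T\le A\sup_j(1+|j|)^{-\gamma}\xi_j$. Summing $q$th powers over $j$ proves the lemma. \qed

We continue with the proposition. For $2^{k-1}\le T\le2^k$ we have $\Xi_T\le A\Xi_{2^k}$. Markov's inequality with $q=2\log k$ and the Borel--Cantelli lemma give, a.s.,
\begin{equation}\label{Xias}
\Xi_T\le A\ell_T\quad(d\ge2),\qquad\Xi_T\le A\sqrt{\ell_T}\quad(d=3,4).
\end{equation}
This proves the first bound in (a), and also the second when $d\ge3$.

For $d=2$ we use Iscoe's formula \cite{I86a}: for $g\in C_p^+$,
\begin{equation}\label{occ}
E\exp\Big\{-\int_0^t\<\varrho_s,g\>\,ds\Big\}=e^{-\<\lambda,u(t)\>},\qquad
\dot u=\tfrac12\Delta u-u^2+g,\quad u(0)=0 .
\end{equation}
Let $N=2^k$ and $t=N/(6\log k)$. Choose a continuous $0\le\psi\le1$ supported in $\{|x|\le\sqrt N\}$ with $\<\lambda,\psi\>=N$, and take $g=\psi/t^2$. Then $u(s)\le s/t^2$ and $\<\lambda,u(s)\>\le Ns/t^2$, so
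$$\<\lambda,u(t)\>=\frac Nt-\int_0^t\<\lambda,u(s)^2\>\,ds\ge\frac{2N}{3t}.$$
By Markov's inequality, $P(\int_0^t\<\varrho_s,\psi\>\,ds\le Nt/3)\le e^{-N/(3t)}=k^{-2}$. For $2N\le T\le4N$ and $s\le t$ we have $p_{T-s}\ge\psi/(AN)$. The Borel--Cantelli lemma now gives $M_T\ge T/(A\ell_T)$.

On a bounded set, \eqref{split} and \eqref{Xi} give $m_T\ge M_T-A\Xi_Tb_TT^{-\gamma/2}$. This completes (a).

For (b), let $\alpha\ge1$. By Fubini's theorem,
$$\int_0^T\frac{\<\lambda,J_{T-r}S_r\phi_p\>}{(1+r)^\alpha}\,dr\le2\bar J_T,\qquad
\bar J_T:=\int_0^T\frac{\<\varrho_s,S_{T-s}\phi_p\>}{1+T-s}\,ds .$$
By \eqref{heat}, $\bar J_T\le A\bar J_{\lceil T\rceil}$. By \eqref{mom}, $\|\bar J_n\|_q\le Aq\log^2n$. Taking $q=2\log n$, we find $\bar J_T\le A\log^3T$ a.s. Since $\gamma<p-d$, we also have $\int|x|^\gamma S_r\phi_p(x)\,dx\le A(1+r)^{\gamma/2}$. Thus \eqref{split}, \eqref{Xi} and \eqref{Xias} give
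$$D_T(\alpha)\le A\int_0^T(1+r)^{-\alpha}\Big[r+b_T\ell_T\Big(\frac{1+r}T\Big)^{\gamma/2}\Big]dr+A\log^3T,$$
which implies (b).

Lastly, for $d=2$, Lemma \ref{lem-Xi} bounds $M_T/T$ in $L^4(P)$, and \eqref{H} gives $\var M_T=2\int_1^T(r-1)^2(4\pi r)^{-1}dr\sim T^2/(4\pi)$. \qed

\pf{Proof of Proposition \ref{prop-cramer}}
At the cost of changing $c$, assume $\|f\|=1$. Choose a ball $B$ on which $|f|\ge3/4$. By uniform continuity, choose $0<\eta\le1/16$ such that $\|S_rf-f\|\le1/4$ for $r\le\eta$. Let $g$ be nonzero and continuous with $0\le g\le(\eta/8)1_B$. Put $r_0=\eta/(1\vee|\theta|)$ and $\vartheta=\theta^2\wedge1$, and let $a=\operatorname{Re}w$, with $w$ as in \eqref{char}.

For $r\le r_0$ we have $|w(r)|\le|\theta|$, hence $|w(r)+i\theta S_rf|\le\eta|\theta|$, and hence $|w(r)^2+\theta^2(S_rf)^2|\le2\eta\theta^2$. Taking real parts in \eqref{char} and using Jensen's inequality,
$$a(r_0)\ge\theta^2\int_0^{r_0}\big[S_{r_0-h}(S_hf)^2-2\eta\big]\,dh\ge\theta^2r_0\big[(S_{r_0}f)^2-2\eta\big].$$
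On $B$ this is at least $\eta\vartheta/8$. Since $a\ge0$, it follows that $a(r_0)\ge\vartheta g$ everywhere.

In mild form, $a$ solves $\dot a=\frac12\Delta a-a^2+(\operatorname{Im}w)^2$. The function $y(r)=\vartheta S_rg/(1+\vartheta L_g(r))$ satisfies $\dot y\le\frac12\Delta y-y^2$. So $a(r_0+\cdot)-y$ solves a linear heat equation with bounded potential, nonnegative source and nonnegative initial value. By the Feynman--Kac formula, $a(r_0+r)\ge y(r)$ for all $r\ge0$. Therefore
$$I_T(a)\ge\frac{\vartheta}{1+L_g(T)}\Big[\<\lambda,g\>+\int_0^{T-r_0}\<\varrho_s,S_{T-r_0-s}g\>\,ds\Big]
=\frac{\vartheta\,\<\lambda,m_{T-r_0}g\>}{1+L_g(T)},$$
and \eqref{char} completes the proof. \qed

\pf{Proof of Proposition \ref{prop-lil}}
Put $\nu=3-d/2$, so that $b_T^2=T^\nu$ and $C_d^*=2/(\nu(4\pi)^{d/2})$. By \eqref{H}, $M_T-T$ is the value at $u=T$ of the continuous martingale $N^T_u=\int_0^u\!\int K(T-s,y)\,W(ds,dy)$. Its quadratic variation is $2\int_0^u\<\varrho_s,K(T-s,\cdot)^2\>\,ds$, and $K(r,\cdot)^2=(r-1)^2(4\pi r)^{-d/2}p_{r/2}$ for $r\ge1$. For fixed $a\in(0,1]$, \eqref{mom} and Minkowski's inequality give
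$$E[N^T]_{aT}\sim C(a)T^\nu,\qquad\big(\var[N^T]_{aT}\big)^{1/2}\le AT^{\nu-1/4},$$
where $C(a)=C_d^*(1-(1-a)^\nu)$.

Fix $\tau>1$ and let $T_k=\tau^k$. By Chebyshev's inequality and the Borel--Cantelli lemma,
\begin{equation}\label{bracket}
[N^{T_k}]_{aT_k}\sim C(a)T_k^\nu\quad\text{a.s.}
\end{equation}
The exponential inequality $P(|N_u|\ge y,\ [N]_u\le v)\le2e^{-y^2/2v}$ then gives
\begin{equation}\label{upper}
\limsup_{k\to\infty}\frac{|N^{T_k}_{aT_k}|}{(2T_k^\nu\log k)^{1/2}}\le\sqrt{C(a)}\quad\text{a.s.}
\end{equation}
For $T_{k-1}\le T\le T_k$, \eqref{Xi} and \eqref{Xias} give
$$|H(T,0)-H(T_k,0)|\le A(1-1/\tau)^{\gamma/2}b_{T_k}\sqrt{\ell_{T_k}},$$
with $A$ independent of $\tau$. Taking $a=1$ in \eqref{upper} and letting $\tau\downarrow1$ proves the upper bound.

For the lower bound, let $N$ be the continuous martingale that vanishes on $[0,T_0]$ and has the increments of $N^{T_k}$ on $[T_{k-1},T_k]$, for every $k\ge1$. Put $\delta_k=C_d^*(T_k-T_{k-1})^\nu$ and $s_k=\delta_1+\dots+\delta_k$. By \eqref{bracket} with $a=1$ and $a=1/\tau$, we have $[N]_{T_k}\sim s_k$ a.s.

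Write $N_u=B([N]_u)$ for a Brownian motion $B$. The equicontinuity in Strassen's law of the iterated logarithm gives $N_{T_k}-B(s_k)=o((\delta_k\log k)^{1/2})$ a.s. The increments $B(s_k)-B(s_{k-1})$ are independent Gaussian variables with variances $\delta_k$. Consequently
$$\limsup_{k\to\infty}\frac{N_{T_k}-N_{T_{k-1}}}{(2\delta_k\log k)^{1/2}}=1\quad\text{a.s.}$$
Since $H(T_k,0)=N_{T_k}-N_{T_{k-1}}+N^{T_k}_{T_{k-1}}$, \eqref{upper} shows that the upper limit in the proposition is at least $\sqrt{C_d^*}\,(1-1/\tau)^{\nu/2}-\sqrt{C(1/\tau)}$. Now let $\tau\to\infty$. \qed

\section{Proof of Theorem \ref{thm-one}}

Let $d=1$. Decreasing $p$ enlarges $C_p$, so we may assume $1<p\le2$. Put $f^T(x)=\sqrt Tf(\sqrt Tx)$, and let $v_n^T$ and $F_n^T$ be the functions \eqref{rec} built from $f^T$. Induction gives $T^{-n/2}v_n(Tt,\sqrt Tx)=T^{-1}v_n^T(t,x)$. For $n\ge2$, the $n$th cumulant of $\mathcal L_T^\varrho$ is therefore
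\begin{equation}\label{cum1}
n!\,\big[T^{-1/2}\<\lambda,v_n^T(1)\>+\Lambda_T(v_n^T)\big],\qquad
\Lambda_T(u):=\frac1T\int_0^T\big\<\varrho_s,u(1-s/T,\cdot/\sqrt T)\big\>\,ds .
\end{equation}
Let $v_n^\infty$ and $F_n^\infty$ be given by \eqref{rec} with $v_1^\infty(t)=p_t$. Since $\int_0^1\|p_h\|\,dh\le1$, the proof of \eqref{vn} gives
\begin{equation}\label{vinf}
0<v_n^\infty(t)\le p_t,\qquad0<t\le1 .
\end{equation}
We need one deterministic statement and one about the environment.

\begin{proposition}\label{prop-scale}
For each $n\ge1$ and $\delta\in(0,1)$, $v_n^T\to v_n^\infty$ uniformly on $[\delta,1]\times\R$. For $n\ge2$, $|v_n^T(t)|\le A_n\phi_p^2$ for all $t\le1$ and $T\ge1$.
\end{proposition}

\begin{proposition}\label{prop-stable}
Let $u_T$ be continuous real functions on $[0,1]\times\R$ with $|u_T(t)|\le A\phi_p^2$, converging uniformly on $[1/2,1]\times\R$ to $u$. Then $\Lambda_T(u_T)$ converges in distribution to $\<\Gamma,u(1)\>$.
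\end{proposition}

\pf{Proof of Theorem \ref{thm-one}}
First take $f=p_1$, so that $f^T=p_{1/T}$ and $0\le v_n^T(1)\le Ap_2$. The cumulants of $\<\varrho_1,p_{1/T}\>$ under $P_\mu$ are $n!\<\mu,v_n^T(1)\>$, and by Proposition \ref{prop-scale} they converge to $n!\<\mu,v_n^\infty(1)\>$. By \eqref{vinf}, these limits determine a law. Thus $Q_\mu$ is well defined, and it is the unique centered law with cumulants $n!\<\mu,v_n^\infty(1)\>$, $n\ge2$.

For general $f$, apply Proposition \ref{prop-stable} to linear combinations of the $v_n^T$, $n\ge2$. This shows that the sequence of cumulants \eqref{cum1} converges in distribution, in the product topology, to that of $Q_\Gamma$. Skorokhod's representation theorem and the method of moments give (i).

For (ii), let $\rho$ be the Prokhorov metric. Fix $Q$ in the support of the distribution of $Q_\Gamma$, and put $\zeta=\liminf_k\rho(\mathcal L_{T_k}^\varrho,Q)$. By \eqref{def}, the terms of \eqref{pieces} contribute independent summands to $Z_T(f)$ under $P^\varrho$. The summand due to $\varrho^j$ has first absolute moment at most $2T^{-1/2}\|f\|\int_0^\infty\<\varrho_s^j,1\>\,ds$, which tends to zero. So $\zeta$ is a tail variable of the $\varrho^j$, and is a.s.\ constant. By (i), for every $\delta>0$,
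$$P(\zeta\le\delta)\ge\limsup_kP\big(\rho(\mathcal L_{T_k}^\varrho,Q)<\delta\big)>0 .$$
Hence $\zeta=0$ a.s. Letting $Q$ range over a countable dense subset of the support proves the first assertion.

By \eqref{vinf} and \eqref{rec}, $0<v_3^\infty(1)\le2v_2^\infty(1)$. The skewness of $Q_\Gamma$ is therefore positive and at most $A\<\Gamma,v_2^\infty(1)\>^{-1/2}$. The stable variable $\<\Gamma,v_2^\infty(1)\>$ is unbounded, so this skewness is not a.s.\ constant. Thus the support contains two nondegenerate laws of different types. Both are limit points of $(\mathcal L^\varrho_{T_k})$, and the convergence of types theorem gives the second assertion. \qed

\pf{Proof of Proposition \ref{prop-scale}}
We have $\|S_h|f^T|\|\le Ah^{-1/2}$. So \eqref{vn} gives, for $h\le1$,
\begin{equation}\label{F1}
|F_n^T(h)|\le A_n(S_h|f^T|)^2,\qquad\<\lambda,|F_n^T(h)|\>\le A_nh^{-1/2}.
\end{equation}
The second bound also holds for $T=\infty$.

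For $n=1$ the convergence holds because $f^T$ is an approximate identity. For $n\ge2$ and $t\ge\delta$, split the integral in \eqref{rec} at $h=\eta<\delta/2$. By \eqref{F1}, the part over $[0,\eta]$ is at most $A_n(\eta/\delta)^{1/2}$. The part over $[\eta,t]$ converges uniformly by the induction hypothesis. Letting $\eta\to0$ proves the convergence.

By \eqref{F1} again, $\|v_n^T(t)\|\le A_n\int_0^t(t-h)^{-1/2}h^{-1/2}dh\le A_n$ for $n\ge2$. For the spatial decay we use
\begin{equation}\label{tail}
S_h|g|(x)\le\sup_{|y|\ge|x|/2}|g(y)|+A\<\lambda,|g|\>\phi_4(x),\qquad h\le1,\ |x|\ge1/2 .
\end{equation}
Since $|f^T(y)|\le A|y|^{-p}$, this gives $S_h|f^T|(x)\le A\phi_p(x)$ for $|x|\ge1/2$. Applying \eqref{tail} to $g=F_n^T(h)$ and using \eqref{F1}, we get $|v_n^T(t,x)|\le A_n\phi_p(x)^2$ for $|x|\ge1$. \qed

\pf{Proof of Proposition \ref{prop-stable}}
Put $\eps=T^{-1/2}$ and $\<\Gamma_T^t,g\>=T^{-1}\int_0^t\<\varrho_s,g(\eps\,\cdot)\>\,ds$. In \eqref{occ}, write the solution as $\eps U(\eps t,\eps x)$. This gives
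\begin{equation}\label{U}
Ee^{-\<\Gamma_T^t,\psi^2\>}=e^{-\<\lambda,U(\eps t)\>},\qquad
\partial_\tau U=\frac\eps2U''-U^2+\psi^2,\quad U(0)=0 .
\end{equation}

First take $\psi=c\phi_{p'}$ with $c>0$ and $1<p'<p$. Since $p'\le2$, we have $|\phi_{p'}''|\le2A\phi_{p'}^2$ for some $A$. Then $(c+A\eps)\phi_{p'}$ is a supersolution of \eqref{U}, so
$$\liminf_{T\to\infty}E\exp\{-c^2\<\Gamma_T^T,\phi_{p'}^2\>\}\ge\exp\{-c\<\lambda,\phi_{p'}\>\}.$$
Letting $c\to0$ shows that $\<\Gamma_T^T,\phi_{p'}^2\>$ is tight as $T\to\infty$. Also $\<\Gamma,\phi_{p'}^2\><\infty$ a.s., and $\phi_p/\phi_{p'}\to0$ at infinity. It is therefore enough to prove the proposition when all $u_T(t)$ are supported in one compact set.

Next take $\psi\ge0$ of class $C^2$ with compact support. For each $\delta>0$, the function $\psi+\delta\phi_2$ is a supersolution of \eqref{U} when $\eps$ is small, because $|\psi''+\delta\phi_2''|\le A\phi_2^2$. Hence $\limsup_{\eps\to0}\sup_\tau\<\lambda,U(\tau)\>\le\<\lambda,\psi\>$.

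For the reverse bound, note that $U_0(\tau)=\psi\tanh(\tau\psi)$ solves \eqref{U} with $\eps=0$. The difference $y=U-U_0$ solves $\partial_\tau y=\frac\eps2y''-(U+U_0)y+\frac\eps2U_0''$, so $\|y(\tau)\|=O(\eps)$ for fixed $\tau$. Moreover, $\<\lambda,U(\tau)\>$ is nondecreasing in $\tau$ by \eqref{U}, and $\<\lambda,U_0(\tau)\>\uparrow\<\lambda,\psi\>$. Together with the upper bound, this shows that
\begin{equation}\label{lap}
Ee^{-\<\Gamma_T^t,\psi^2\>}\longrightarrow e^{-\<\lambda,\psi\>}\qquad\text{both for }t=T^{3/4}\text{ and for }t=T.
\end{equation}

Every continuous $g\ge0$ of compact support lies between two such squares $\psi_1^2\le\psi_2^2$ with $\<\lambda,\psi_2-\psi_1\>$ arbitrarily small. Hence $\Gamma_T^{T^{3/4}}$ converges in distribution to $\Gamma$ in the vague topology. Since $\Gamma_T^{T^{3/4}}\le\Gamma_T^T$ and the two limits in \eqref{lap} agree, the difference $\Gamma_T^T-\Gamma_T^{T^{3/4}}$ tends vaguely to zero in probability. So the times $s>T^{3/4}$ contribute nothing to the limit of $\Lambda_T(u_T)$. For $s\le T^{3/4}$, we have $u_T(1-s/T,x)\to u(1,x)$ uniformly in $s$ and $x$. The proposition follows. \qed

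\end{document}
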